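\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Li-Yorke Chaos on Rearrangement Invariant Spaces]{Li-Yorke Chaos for Composition Operators on Rearrangement Invariant Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bernardes, Darji and Pires characterized the Li-Yorke chaotic composition operators on $L^p(\mu)$ in terms of the ratios $\mu(f^{-n}(B))/\mu(B)$. We determine exactly the rearrangement invariant spaces on which their characterization is valid. For large classes of such spaces we then prove that the same ratios, averaged with a critical exponent attached to the space, characterize distributional chaos and mean Li-Yorke chaos. The exponent is $1$ for $L^p$ and for Orlicz spaces with the $\Delta_2$ condition, and it is $\max\{1,q/p\}$ for the Lorentz space $L^{p,q}$. We also show that Li-Yorke chaos for composition operators is a complete analytic property, so that it admits no Borel criterion.
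\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

By a {\em system} we mean a measure space $(X,\cB,\mu)$ together with a measurable map $f:X\to X$ such that, for some constant $c\ge1$,
\begin{equation}\label{system}
\mu\big(f^{-1}(B)\big)\le c\,\mu(B)\qquad(B\in\cB).
\end{equation}
The composition operator $T_f\varphi=\varphi\circ f$ is then bounded on every rearrangement invariant space over $\mu$. Bernardes, Darji and Pires \cite{BDP} characterized Li-Yorke chaos for $T_f$ on $L^p(\mu)$. In this paper we find the exact range of validity of their theorem among rearrangement invariant spaces, and we extend it to two stronger forms of Li-Yorke chaos.

We write $d_\varphi(\lambda)=\mu\{|\varphi|>\lambda\}$ for the distribution function of $\varphi$ and $\varphi^*$ for its decreasing rearrangement. A {\em rearrangement invariant (r.i.) space} is a nonzero Banach space $E$ of measurable functions on $(0,\infty)$ with two properties: if $x\in E$ and $d_y\le d_x$, then $y\in E$ and $\|y\|\le\|x\|$; and if $0\le x_k\uparrow x\in E$, then $\|x_k\|\to\|x\|$. It gives rise to the Banach space $E(\mu)=\{\varphi:\varphi^*\in E\}$, with $\|\varphi\|=\|\varphi^*\|$. The fundamental function of $E$ is $\omega(t)=\|\chi_{(0,t)}\|$. The dilations $D_sx(t)=x(t/s)$ satisfy $d_{D_sx}=s\,d_x$ and $\|D_s\|\le\max\{1,s\}$. Hence
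\begin{equation}\label{dil}
d_\psi\le s\,d_\varphi\ \text{ and }\ s\ge1\quad\Longrightarrow\quad\|\psi\|\le s\|\varphi\|,
\end{equation}
and in particular $\|T_f\|\le c$. Background on these spaces can be found in \cite{BS,LT}.

Li-Yorke chaos, distributional chaos and mean Li-Yorke chaos are defined by the existence of uncountable scrambled sets. For an operator $T$ on a Banach space $Y$, each of them can be read from a single orbit. Put
\begin{align*}
P&=\{y\in Y:\textstyle\liminf_n\|T^ny\|=0\},\\
P_d&=\{y\in Y:T^ny\to0\text{ along a set of upper density }1\},\\
P_m&=\{y\in Y:\textstyle\liminf_N\frac1N\sum_{n=1}^N\|T^ny\|=0\}.
\end{align*}
We shall use the three notions only through the following known equivalences.
\begin{itemize}
\item $T$ is Li-Yorke chaotic $\Leftrightarrow$ the orbit of some $y\in P$ does not tend to $0$ $\Leftrightarrow$ the orbit of some $y\in P$ is unbounded \cite{BBMP11}.
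\item $T$ is distributionally chaotic $\Leftrightarrow$ for some $y\in P_d$ and $\eps>0$ the set $\{n:\|T^ny\|>\eps\}$ has positive upper density $\Leftrightarrow$ for some $y\in P_d$ we have $\|T^ny\|\to\infty$ along a set of upper density $1$ \cite{BBMP13,BBPW}.
\item $T$ is mean Li-Yorke chaotic $\Leftrightarrow$ for some $y\in P_m$ the means $\frac1N\sum_{n=1}^N\|T^ny\|$ do not tend to $0$ $\Leftrightarrow$ for some $y\in P_m$ they are unbounded \cite{BBP}.
\end{itemize}

For a set $B$ with $0<\mu(B)<\infty$ and for $1\le r<\infty$, define
$$
Q_r(B)=\sup_{N\ge1}\bigg(\frac1N\sum_{n=1}^N\Big(\frac{\mu(f^{-n}(B))}{\mu(B)}\Big)^r\bigg)^{1/r},
\qquad
Q_\infty(B)=\sup_{n\ge1}\frac{\mu(f^{-n}(B))}{\mu(B)}.
$$
Let $\cN$ be the class of such sets with $\liminf_n\mu(f^{-n}(B))=0$. Theorem~1.1 of \cite{BDP}, proved there for bimeasurable $f$, says that $T_f$ is Li-Yorke chaotic on $L^p(\mu)$, $1\le p<\infty$, if and only if
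\begin{equation}\label{C}
\sup_{B\in\cN}Q_\infty(B)=\infty.\tag{C}
\end{equation}
The original statement asks for a sequence of times common to all the sets involved; that this makes no difference was noted in \cite{BV,BBPi}. The theorem was extended to weighted composition operators on $L^p(\mu)$ in \cite{BV}. Versions for Lorentz, Orlicz and Orlicz-Lorentz spaces, with conditions adapted to the norm at hand, appear in \cite{KS,Es,SSK}.

Our first theorem identifies all the r.i.\ spaces on which \eqref{C} is the right condition. There are two answers, according to whether atoms are allowed. Let
$$
\kappa(s)=\lim_{\eps\to0}\ \sup\{\|D_sx\|:\|x\|\le1,\ x=0\text{ outside }(0,\eps)\},
$$
and consider the following properties of $E$:
\begin{itemize}
\item[(E1)] there is $s>1$ such that $\omega(st)\ge2\omega(t)$ for all $t>0$;
\item[(E2)] $\sup_{s>1}\kappa(s)=\infty$.
\end{itemize}

\begin{theorem}\label{thmA}
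Let $E$ be an r.i.\ space.
\begin{itemize}
\item[\rm(a)] For every system, if $T_f$ is Li-Yorke chaotic on $E(\mu)$, then \eqref{C} holds.
\item[\rm(b)] The converse is true for all systems if and only if $E$ satisfies {\rm(E1)}.
\item[\rm(c)] The converse is true for all systems with $\mu$ nonatomic if and only if $E$ satisfies {\rm(E2)}.
\end{itemize}
\end{theorem}

No separability or order continuity is assumed. For Orlicz spaces both thresholds are explicit.

\begin{corollary}\label{corA}
Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and vanish exactly at $0$. Condition \eqref{C} characterizes Li-Yorke chaos on $L^\Phi(\mu)$ for all systems if and only if $\Phi\in\Delta_2$, that is, $\sup_{u>0}\Phi(2u)/\Phi(u)<\infty$. It does so for all nonatomic systems if and only if there is no $K>1$ with $\lim_{u\to\infty}\Phi(Ku)/\Phi(u)=\infty$.
\end{corollary}

We turn to the two stronger notions. On $L^p(\mu)$, distributional chaos was characterized in \cite{HY,BBPi} by counting the times at which finite linear combinations of the numbers $\mu(f^{-n}(B_i))$ are large. For mean Li-Yorke chaos, \cite{BBPi} gives a necessary condition and a separate sufficient one. We obtain criteria of the same form as \eqref{C}, in which $Q_\infty$ is replaced by $Q_r$ for an exponent $r$ that depends on $E$.

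For $1\le\rho<\infty$, consider the property that there is a constant $C$ such that, for all $N$ and all $x,x_1,\dots,x_N\in E$,
\begin{equation}\label{concave}
\frac1N\sum_{i=1}^Nd_{x_i}^{\,\rho}\le d_x^{\,\rho}\quad\Longrightarrow\quad\min_i\|x_i\|\le C\|x\|.
\end{equation}
For $\rho=1$ this is a form of the distributional concavity of Montgomery-Smith and Semenov \cite{MS}. The property passes to larger values of $\rho$. Let $r(E)\in[1,\infty]$ be the infimum of the $\rho$ for which it holds. Define $r_0(E)\le r(E)$ in the same way, using only functions whose supports have measure at most $1$. We call $E$ {\em homogeneous} if there are $\alpha>0$ and $H\ge1$ such that
$$
H^{-1}s^\alpha\|x\|\le\|D_sx\|\le Hs^\alpha\|x\|\qquad(s>0,\ x\in E).
$$
Finally, let $\cN_d$ consist of the sets $B\in\cN$ such that $\mu(f^{-n}(B))\to0$ along a set of upper density $1$, and let $\cN_m$ consist of those with $\liminf_N\frac1N\sum_{n=1}^N\omega\big(\mu(f^{-n}(B))\big)=0$.

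\begin{theorem}\label{thmB}
Let $E$ be an r.i.\ space with positive lower Boyd index, that is,
\begin{itemize}
\item[\rm(E3)] there is $s_0>1$ such that $\|D_{s_0}x\|\ge2\|x\|$ for all $x\in E$.
\end{itemize}
Put $r=r_0(E)$, and assume that one of the following holds:
\begin{itemize}
\item[\rm(i)] $r(E)=1$;
\item[\rm(ii)] $E$ is homogeneous and $r(E)<\infty$;
\item[\rm(iii)] $\mu$ is nonatomic and $r_0(E)=r(E)$;
\item[\rm(iv)] $\mu$ is nonatomic and finite.
\end{itemize}
Then, on $E(\mu)$,
\begin{align*}
T_f\text{ is distributionally chaotic}&\iff\sup_{B\in\cN_d}Q_r(B)=\infty,\\
T_f\text{ is mean Li-Yorke chaotic}&\iff\sup_{B\in\cN_m}Q_r(B)=\infty.
\end{align*}
\end{theorem}

Cases (i) and (ii) put no restriction on the system, and they cover the classical spaces.

\begin{corollary}\label{corB}
For every system, the two equivalences of Theorem~\ref{thmB} hold
\begin{itemize}
\item[\rm(a)] with $r=1$ on $L^\Phi(\mu)$ for $\Phi\in\Delta_2$, in particular on $L^p(\mu)$ for $1\le p<\infty$;
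\item[\rm(b)] with $r=\max\{1,q/p\}$ on $L^{p,q}(\mu)$ for $1<p<\infty$ and $1\le q<\infty$.
\end{itemize}
If $\mu$ is nonatomic, they also hold with $r=\infty$ on $L^{p,\infty}(\mu)$ for $1<p<\infty$.
\end{corollary}

Thus Li-Yorke chaos is the same property on all these spaces, whereas the stronger notions detect the second Lorentz index. Example~\ref{exExp} shows that this dependence really occurs.

\begin{remark}\label{remGap}
Under (E3) alone, the proof shows that unboundedness of $Q_1$ on the relevant class is sufficient for chaos, and that unboundedness of $Q_{r(E)}$ is necessary. We have no exact criterion outside cases (i)--(iv). Example~\ref{exAtoms} shows that Theorem~\ref{thmB} becomes false if these alternatives are simply omitted.
\end{remark}

\begin{remark}\label{remW}
On $L^p(\mu)$, Corollary~\ref{corB}(a) remains true for every bounded weighted composition operator $T\varphi=w\cdot(\varphi\circ f)$, once $\mu(f^{-n}(B))$ is replaced by $\|T^n\chi_B\|^p$ in the definitions. This gives a characterization of mean Li-Yorke chaos for the operators on $L^p(\mu)$ studied in \cite{BBPi}.
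\end{remark}

For $\mu$ finite and $f$ injective, it is shown in \cite{BDP} that $T_f$ is Li-Yorke chaotic on $L^p(\mu)$ exactly when $\cN\neq\emptyset$. In the invertible case this condition is tied to invariant measures by the work of Hajian and Kakutani \cite{HK}. It turns out that in this situation both the space and the notion of chaos are irrelevant.

\begin{theorem}\label{thmC}
Suppose that $\mu$ is finite, that $f$ is injective and bimeasurable, and that $\omega(0+)=0$. Then Li-Yorke chaos, distributional chaos and mean Li-Yorke chaos are equivalent for $T_f$ on $E(\mu)$. They hold if and only if $f$ has no finite invariant measure equivalent to $\mu$.
\end{theorem}

For general systems one would like to eliminate from \eqref{C} the search through all measurable sets, for instance by testing a fixed countable family of sets, as one does for weighted shifts. Our last result rules this out, even for the translation $f(x)=x+1$ of $\R$. Let $W$ be the set of measurable $v:\R\to(0,1]$ such that $v=2^{-k}$ on $[k,k+1)$ for all integers $k\ge0$ and $\frac12v(x)\le v(x-1)\le2v(x)$ almost everywhere. It is a Polish space under local convergence in measure.

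\begin{theorem}\label{thmD}
Let $1\le p<\infty$ and $f(x)=x+1$. The set of $v\in W$ for which $T_f$ is Li-Yorke chaotic on $L^p(\R,v\,dx)$ is complete analytic. In particular, it is not Borel.
\end{theorem}

Section~\ref{proofs} contains the proofs, apart from the constructions needed for the ``only if'' parts of Theorem~\ref{thmA}, which are given with the other counterexamples in Section~\ref{counter}. The proof of Theorem~\ref{thmB} rests on Krivine's theorem, applied to a lattice of distribution functions, and on a truncated reverse H\"older inequality. It also uses the device of adding up the good iterates of a vector and counting twice. Li and Li \cite{LL} used this device for Hilbert space operators and for positive operators, and for $E=L^1$ our Step~2 below is essentially their argument.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of the main results}\label{proofs}

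We begin with a Baire category lemma of a familiar kind; compare \cite{BBMP13,BBPi,LL}.

\begin{lemma}\label{baire}
Let $T$ be an operator on a Banach space.
\begin{itemize}
\item[\rm(a)] If $T$ is not Li-Yorke chaotic, there is $K$ such that $\|T^ny\|\le K\|y\|$ for all $y\in P$ and all $n$.
\item[\rm(b)] If $T$ is not distributionally chaotic (respectively, not mean Li-Yorke chaotic), there is $K$ such that, for all $y\in P_d$ (respectively, $y\in P_m$) and all $N$,
$$
\#\{1\le n\le N:\|T^ny\|>K\|y\|\}\le N/20.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y_0$ be the relevant set among $P$, $P_d$ and $P_m$. It is a $G_\delta$ set. By the equivalences recalled in the Introduction, it consists exactly of the vectors whose orbits tend to $0$ in norm, in density, or in mean, respectively. So it is a linear subspace. Being residual in its closure, it meets each of its translates by vectors of the closure, and therefore it is closed. Now (a) follows from the uniform boundedness principle.

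In (b), all orbits in $Y_0$ tend to $0$ in density. Hence $Y_0$ is the union of the closed sets
$$
F_j=\big\{y\in Y_0:\#\{1\le n\le N:\|T^ny\|>j\}\le N/40\text{ for all }N\big\}\qquad(j\in\N).
$$
Some $F_j$ has an interior point, so $F_j-F_j$ is a neighborhood of $0$ in $Y_0$. The claim follows by homogeneity.
\end{proof}

\subsection*{Proof of Theorem \ref{thmA}}

Suppose that $Q_\infty\le C$ on $\cN$, with $C\ge1$, and let $\varphi\in P$. If the level set $B=\{|\varphi|>\lambda\}$, $\lambda>0$, has finite positive measure, then
\begin{equation}\label{cheb}
\lambda\,\omega\big(\mu(f^{-n}(B))\big)\le\|T_f^n\varphi\|,
\end{equation}
so $B\in\cN$ and $\mu(f^{-n}(B))\le C\mu(B)$. The last inequality is trivial if $\mu(B)$ is $0$ or $\infty$. Thus $d_{T_f^n\varphi}\le Cd_\varphi$ for all $n$, and the orbit of $\varphi$ is bounded by \eqref{dil}. This proves (a).

Now suppose that \eqref{C} holds and that $T_f$ is not Li-Yorke chaotic. Let $K$ be given by Lemma~\ref{baire}(a).

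If (E1) holds, then $\omega(0+)=0$, so $\chi_B\in P$ for all $B\in\cN$. Hence $\omega(\mu(f^{-n}(B)))\le K\omega(\mu(B))$. If $2^j>K$, this gives $Q_\infty(B)\le s^j$, which contradicts \eqref{C}.

Assume instead that (E2) holds and $\mu$ is nonatomic. Again $\omega(0+)=0$. Otherwise the inequalities $\omega(0+)\|x\|_\infty\le\|x\|$ and $\|D_sx\|\le\omega(s\eps)\|x\|_\infty$, valid for $x$ vanishing outside $(0,\eps)$, would give $\kappa\le1$. Fix $s>1$, and choose $B\in\cN$ and $n$ with $\mu(f^{-n}(B))>s\mu(B)$. The Hahn decomposition gives a set $B'\subset B$ of positive measure such that $\mu(f^{-n}(G))\ge s\mu(G)$ for all measurable $G\subset B'$. Every simple function $x$ vanishing outside $(0,\mu(B'))$ has the same distribution as a simple function $\varphi$ vanishing outside $B'$. Then $\varphi\in P$ and $d_{T_f^n\varphi}\ge s\,d_x$, so
$$
\|D_sx\|\le\|T_f^n\varphi\|\le K\|x\|.
$$
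By monotone approximation, $\kappa(s)\le K$. As $s$ is arbitrary, this contradicts (E2).

The ``only if'' parts of (b) and (c) are proved in Example~\ref{exSharp}.

\subsection*{Proof of Corollary \ref{corA}}

For the Luxemburg norm, $\omega(t)=1/\Phi^{-1}(1/t)$. Hence, for $t=1/\Phi(Ku)$,
$$
\omega(st)\ge K\omega(t)\iff\Phi(Ku)\le s\Phi(u).
$$
Taking $K=2$ shows that (E1) is the $\Delta_2$ condition. If for each $K>1$ the right-hand inequality holds for some $s$ and arbitrarily large $u$, then $\kappa(s)\ge K$, and (E2) follows.

Otherwise $\Phi(Ku)/\Phi(u)\to\infty$ for some $K$. Then for each $s$ there is $C_s$ such that $s\Phi(u/K)\le\frac12\Phi(u)+C_s$ for all $u$. If $\|x\|\le1$ and $x$ vanishes outside $(0,\eps)$, we get $\int\Phi(|D_sx|/K)\le\frac12+C_s\eps$. So $\kappa(s)\le K$ for all $s$, and (E2) fails.

\subsection*{Proof of Theorem \ref{thmB}}

We need three lemmas. The first is a truncated version of the reverse H\"older inequality for one-sided $A_1$ weights, for which see \cite{Saw}. The truncation is what will allow us to handle atoms.

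\begin{lemma}\label{gehring}
Given $A,b\ge1$, there are $\Lambda,\delta,C>0$ with the following property. If $(w_n)_{n\ge0}$ satisfies $0\le w_{n+1}\le bw_n$ and
$$
\sum_{n=1}^N\min\{w_{m+n},\Lambda w_m\}\le ANw_m\qquad(m\ge0,\ N\ge1),
$$
then $\sum_{n=1}^Nw_n^{1+\delta}\le CNw_0^{1+\delta}$ for all $N$.
\end{lemma}

\begin{proof}
Let $R=e^{3A}$ and $\Lambda=bR$, and choose $\delta>0$ with $(1-R^{-\delta})/\delta\ge2A$. We may assume that $w_0=1$. Fix $N$, and let $\Gamma(\lambda)$ be the cardinality of $\{1\le n\le N:w_n>\lambda\}$. If $\lambda\ge1$, each maximal interval $I$ of this set is immediately preceded by an index $m\ge0$ with $\lambda/b<w_m\le\lambda$. Hence $\sum_{n\in I}\min\{w_n,R\lambda\}\le A\lambda\,\#I$. Summing over $I$ gives
$$
\int_\lambda^{R\lambda}\Gamma(t)\,dt\le A\lambda\Gamma(\lambda).
$$
Multiply by $\lambda^{\delta-1}$ and integrate over $\lambda\ge1$. This yields
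$$
\frac{1-R^{-\delta}}{\delta}\int_R^\infty t^\delta\Gamma(t)\,dt\le A\int_1^\infty t^\delta\Gamma(t)\,dt<\infty.
$$
Therefore $\int_R^\infty t^\delta\Gamma\le\int_1^Rt^\delta\Gamma$, and $\sum_{n=1}^Nw_n^{1+\delta}=(1+\delta)\int_0^\infty t^\delta\Gamma\le2NR^{1+\delta}$.
\end{proof}

\begin{lemma}\label{count}
Let $v_t\ge0$ for $t\ge1$. Suppose that for every $N$ there is $J\subset\{1,\dots,N\}$ with $\#J\ge19N/20$ such that $\sum_{m\in J}v_{n+m}\le CN$ for all but at most $N/5$ of the integers $n\in[1,2N]$. Then
$$
\sum_{t=1}^Nv_t\le v_1+6CN\qquad(N\ge1).
$$
If the hypothesis holds with $\max_{m\in J}v_{n+m}\le C$ instead, then $v_t\le C$ for all $t\ge2$.
\end{lemma}

\begin{proof}
Each $t\in(N,2N]$ has at least $3N/4$ representations $t=n+m$ with $m\in J$ and $n\in[1,2N]$ not exceptional. This proves the last assertion. It also gives $\frac34N\sum_{N<t\le2N}v_t\le2N\cdot CN$, so that $\sum_{N<t\le2N}v_t\le3CN$. It remains to sum over dyadic blocks.
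\end{proof}

Let $c_{00}^+$ be the set of finitely supported nonnegative sequences $u=(u_l)_{l\ge0}$. For $u\in c_{00}^+$, let $x(u)\in E$ take the value $2^l$ on a set of measure $u_l$ for each $l$, and vanish elsewhere. Its norm is increasing in $u$. For any $\psi$ in $E$ or $E(\mu)$,
\begin{equation}\label{level}
\{|\psi|\ge2^l\}\text{ has measure at least }u_l\text{ for all }l\quad\Longrightarrow\quad\|x(u)\|\le2\|\psi\|.
\end{equation}
Indeed, $d_{x(u)}(\lambda)\le\sum_{j\ge0}d_\psi(2^j\lambda)$, and the right-hand side is the distribution function of a sum of disjoint copies of the functions $2^{-j}\psi^*$. In particular,
\begin{equation}\label{max}
\psi=\max_l2^l\chi_{G_l}\ \text{ and }\ u_l=\mu(G_l)\quad\Longrightarrow\quad\|\psi\|\le\|x(u)\|\le2\|\psi\|.
\end{equation}

We shall use the following theorem of Krivine \cite{Kri}; see \cite{Sch} and \cite[Section~1.f]{LT}. {\em Let $F$ be an infinite-dimensional Banach lattice, and let $\sigma\in[1,\infty]$ be the infimum of the $q$ for which $F$ is $q$-concave. Then, for all $k$ and $\eta>0$, $F$ contains $k$ disjoint vectors that are $(1+\eta)$-equivalent to the unit vector basis of $\ell^\sigma_k$.} Here $q$-concavity means that $(\sum\|b^i\|^q)^{1/q}\le C\|(\sum|b^i|^q)^{1/q}\|$ for all finite families. Below, a mean with infinite exponent is a maximum.

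\begin{lemma}\label{geom}
Assume {\rm(E3)} and $r=r_0(E)>1$. For every $L\ge1$ there is $L'$ with the following property. For all $k\in\N$ and $\eps>0$ there are disjointly supported nonzero $u^1,\dots,u^k\in c_{00}^+$, with all entries less than $\eps$, such that for $\xi_1,\dots,\xi_k\ge0$,
$$
\Big\|x\Big(\sum_i\xi_iu^i\Big)\Big\|\le L\Big\|x\Big(\sum_iu^i\Big)\Big\|\quad\Longrightarrow\quad\Big(\frac1k\sum_i\xi_i^r\Big)^{1/r}\le L'.
$$
\end{lemma}

\begin{proof}
Let $s=s_0^2$, define $\theta$ by $s^\theta=2$, and put $y(b)=x(b^{1/\theta})$ for $b\in c_{00}^+$. Then $y(2b)$ is distributed as $D_sy(b)$, so
\begin{equation}\label{scale}
4\|y(b)\|\le\|y(2b)\|\le s\|y(b)\|.
\end{equation}

We first construct a Banach lattice. Let $b=\sum_i\lambda_ib^i$ be a convex combination in $c_{00}^+$ with $\|y(b^i)\|\le1$. For $j\ge-1$ let $S_{ij}=\{l:2^jb_l<b^i_l\le2^{j+1}b_l\}$. Whenever $b_l>0$,
$$
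1=\sum_i\lambda_i\frac{b^i_l}{b_l}\le\frac12+\sum_i\lambda_i\sum_{j\ge-1}2^{j+1}\chi_{S_{ij}}(l).
$$
Regard $y(b\chi_{S_{ij}})$ as a restriction of $y(b)$, and note that $b\chi_{S_{ij}}\le2^{-j}b^i$. The triangle inequality and \eqref{scale} give
$$
\tfrac12\|y(b)\|\le\sum_i\lambda_i\sum_{j\ge-1}2^{j+1}\|y(2^{-j}b^i)\|\le s+\sum_{j\ge0}2^{j+1}4^{-j}=s+4.
$$
By this bound and \eqref{scale}, the Minkowski functional of the convex hull of the solid set $\{b\in c_{00}:\|y(|b|)\|\le1\}$ is a lattice norm on $c_{00}$, and its completion $F$ satisfies
\begin{equation}\label{bounded}
\text{a set }S\subset c_{00}^+\text{ is bounded in }F\iff\sup_{b\in S}\|y(b)\|<\infty.
\end{equation}

Let $\sigma$ be the index of $F$ in Krivine's theorem. We claim that $\theta\sigma\ge r$. As $r>1$, it suffices to verify \eqref{concave} for each finite $\rho>\max\{1,\theta\sigma\}$ and for functions $z,z_1,\dots,z_N$ whose supports have measure at most $1$. By scaling and truncation, we may assume that $\|z\|\le1$ and that the functions are bounded. Put $b_l=d_z(2^l)^\theta$ and $b^i_l=d_{z_i}(2^l)^\theta$. The hypothesis in \eqref{concave} gives
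$$
\Big(\frac1N\sum_i(b^i)^{\rho/\theta}\Big)^{\theta/\rho}\le b,
$$
and $\|y(b)\|\le2$ by \eqref{level}. Since $F$ is $(\rho/\theta)$-concave, two applications of \eqref{bounded} bound $\min_i\|y(b^i)\|$ by a constant that depends only on $E$ and $\rho$. Finally $\|z_i\|\le\omega(1)+2\|y(b^i)\|$, and the claim follows.

By Krivine's theorem, after truncating and taking absolute values, there are disjoint $v^1,\dots,v^k\in c_{00}^+$ with $\|\zeta\|_\sigma\le\|\sum\zeta_iv^i\|_F\le2\|\zeta\|_\sigma$ for all $\zeta\in\R^k$. Given $l_0$, we may take them supported in $\{l\ge l_0\}$, by starting with $k+l_0$ vectors and discarding $l_0$ of them. Put $u^i=(k^{-1/\sigma}v^i)^{1/\theta}$. By \eqref{bounded}, $\|x(\sum u^i)\|\le C$, where $C$ depends only on $E$. In particular $2^l\omega(u^i_l)\le C$, so all entries are less than $\eps$ if $2^{l_0}\omega(\eps)>C$. If $\|x(\sum\xi_iu^i)\|\le LC$, then \eqref{bounded} bounds $\|k^{-1/\sigma}\sum\xi_i^\theta v^i\|_F$ in terms of $L$ and $E$ only. This bounds the mean of the $\xi_i$ with exponent $\theta\sigma$, and hence the mean with exponent $r$.
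\end{proof}

We now prove the theorem, treating both notions at once. Let $(\cA,Y_0)$ be $(\cN_d,P_d)$ or $(\cN_m,P_m)$, and let ``chaotic'' refer to the corresponding notion. By (E3), $\omega(0+)=0$ and $\omega(t)\to\infty$ as $t\to\infty$. Thus a set $B$ of finite positive measure lies in $\cA$ exactly when $\chi_B\in Y_0$. Subsets and preimages of members of $\cA$ are null or belong to $\cA$.

Note also that $r_0(E)=r(E)$ if $E$ is homogeneous. Indeed, the hypothesis in \eqref{concave} is preserved when every function $x$ is replaced by $(|x|-\eta)^+$, whose support has finite measure. It is also preserved by a common dilation, which makes all supports small. One then lets $\eta\to0$. So $r=r(E)$ in cases (i)--(iii).

\medskip
\noindent{\em Necessity.}
Suppose that $Q_r$ is bounded on $\cA$, and let $\varphi\in Y_0$. It suffices to show that the means $\frac1N\sum_{n=1}^N\|T_f^n\varphi\|$ are bounded, since this excludes both kinds of chaos. By \eqref{cheb}, every set $\{|\varphi|>\lambda\}$ with $\lambda>0$ is null or belongs to $\cA$. If $r=\infty$, the orbit of $\varphi$ is bounded by \eqref{dil}.

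Let $r<\infty$. For $B\in\cA$, the bound on $Q_r(f^{-m}(B))$ shows that Lemma~\ref{gehring} applies to $w_n=\mu(f^{-n}(B))^r$, with constants independent of $B$. Hence $Q_\rho\le A$ on $\cA$ for some $\rho>r$ and $A\ge1$. For every $I\subset\{1,\dots,N\}$ with $j\ge1$ elements it follows that
$$
\frac1j\sum_{n\in I}d_{T_f^n\varphi}^{\,\rho}\le(s\,d_\varphi)^\rho,\qquad\text{where }s=A(N/j)^{1/\rho}.
$$
In cases (i)--(iii) we apply \eqref{concave} with $x=D_s\varphi^*$. In case (iv) we may assume that $\mu(X)=1$, since multiplying $\mu$ by a constant only changes the norm to an equivalent one, and we use $x=\chi_{(0,1)}D_s\varphi^*$. In every case $\min_{n\in I}\|T_f^n\varphi\|\le Cs\|\varphi\|$. So the $j$th largest of the numbers $\|T_f^n\varphi\|$, $1\le n\le N$, is at most $CA(N/j)^{1/\rho}\|\varphi\|$. As $\rho>1$, their mean is bounded independently of $N$.

\medskip
\noindent{\em Sufficiency.}
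Suppose that $T_f$ is not chaotic. We must bound $Q_r$ on $\cA$. For $B\in\cA$ write $a_n=\mu(f^{-n}(B))$. Call a function {\em admissible} if it is bounded and vanishes outside a finite union of sets $f^{-m}(B)$. For such a function $\varphi$, the norms $\|T_f^n\varphi\|$ are at most a constant multiple of $\|T_f^n\chi_B\|$, so $\varphi\in Y_0$. By Lemma~\ref{baire}(b) and (E3), there is $K\ge1$, independent of $B$, such that
\begin{align}
\#\{1\le n\le N:\|T_f^n\varphi\|>K\|\varphi\|\}&\le N/20,\label{good1}\\
\#\{1\le n\le N:\mu(f^{-n}(G))>K\mu(G)\}&\le N/20\label{good2}
\end{align}
for all $N$ and all admissible $\varphi$ and $\chi_G$. Given $B$ and $N$, we always put
$$
J=\{1\le m\le N:a_m\le Ka_0\},
$$
so that $\#J\ge19N/20$.

\medskip
\noindent{\bf Step 1.} It is enough to consider sets $B\in\cA$ that are nonatomic or {\em wandering}, the latter meaning that the sets $f^{-m}(B)$, $m\ge0$, are pairwise disjoint up to null sets.

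\medskip
By Minkowski's inequality, $Q_r(B)\le\sup_jQ_r(B_j)$ for every countable partition of $B$ into sets of positive measure. So we may assume that $B$ is nonatomic or an atom. If $B$ is an atom and $\mu(B\cap f^{-j}(B))>0$ for some $j\ge1$, then $B\subset f^{-j}(B)$ up to a null set. Hence $a_{kj}\ge a_0$ for all $k$, and $a_n\ge c^{-j}a_0$ for all $n$, contrary to $B\in\cN$. Thus the atoms in $\cA$ are wandering.

If $B$ is nonatomic, it can be cut into finitely many pieces of arbitrarily small measure. By \eqref{system}, the same is true of each $f^{-m}(B)$, for each of the measures $\mu\circ f^{-n}$. Recall Lyapunov's theorem: the range of a finite nonatomic vector measure with values in $\R^d$ is convex \cite[Theorem~5.5]{R}. Let $g$ be an admissible simple function with $0\le g\le1$. Applying the theorem on each set where $g$ is a nonzero constant, we get an admissible $\chi_G$ with
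\begin{equation}\label{lyap}
\mu(f^{-n}(G))=\int g\circ f^n\,d\mu\qquad(0\le n\le2N).
\end{equation}

\medskip
\noindent{\bf Step 2.} $Q_1\le A$ on $\cA$, where $A=c+6K^2$.

\medskip
Fix $N$. There are an admissible $\chi_G$ and $\beta>0$ such that
$$
\mu(f^{-n}(G))=\beta\sum_{m\in J}a_{n+m}\qquad(0\le n\le2N).
$$
If $B$ is wandering, take $G=\bigcup_{m\in J}f^{-m}(B)$. If $B$ is nonatomic, use \eqref{lyap} with $g=\frac1N\sum_{m\in J}\chi_{f^{-m}(B)}$. By \eqref{good2}, for all but at most $N/10$ of the integers $n\in[1,2N]$,
$$
\sum_{m\in J}a_{n+m}\le K\sum_{m\in J}a_m\le K^2Na_0.
$$
Lemma~\ref{count} gives the assertion. This finishes the proof when $r=1$, so let $r>1$ from now on.

\medskip
\noindent{\bf Step 3.} $Q_r$ is bounded on the nonatomic members of $\cA$.

\medskip
Let $L'$ correspond to $L=2K^2$ in Lemma~\ref{geom}. Given $B$ and $N$, apply the lemma with $k=\#J$ and $\eps=a_0$, and index the resulting sequences as $u^m$, $m\in J$. For $l$ in the support of $u^m$, use \eqref{lyap} with $g=(u^m_l/a_0)\chi_{f^{-m}(B)}$ to get a set $G_l$ with
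$$
\mu(f^{-n}(G_l))=u^m_l\,a_{n+m}/a_0\qquad(0\le n\le2N).
$$
The function $\varphi=\max_l2^l\chi_{G_l}$ is admissible. By \eqref{max} and \eqref{dil},
$$
\|\varphi\|\le K\Big\|x\Big(\sum_{m\in J}u^m\Big)\Big\|
\quad\text{and}\quad
\Big\|x\Big(\sum_{m\in J}\frac{a_{n+m}}{a_0}u^m\Big)\Big\|\le2\|T_f^n\varphi\|\quad(n\le2N).
$$
By \eqref{good1} and the choice of $L'$, for all but at most $N/10$ of the integers $n\in[1,2N]$,
$$
\Big(\frac1{\#J}\sum_{m\in J}(a_{n+m}/a_0)^r\Big)^{1/r}\le L'.
$$
Lemma~\ref{count} now bounds $Q_r(B)$ independently of $B$, whether $r$ is finite or not. This settles cases (iii) and (iv).

\medskip
\noindent{\bf Step 4.} In case (ii), $Q_r$ is bounded on the wandering members of $\cA$.

\medskip
We can no longer cut $B$ into pieces, so we produce sets of different sizes by joining consecutive preimages. The order in which the constants are chosen matters. Let $L'$ correspond to $L=4AK^2H^2$ in Lemma~\ref{geom}, and put
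$$
A_1=c^r+6\big((L')^r+1\big).
$$
Let $\Lambda$ be given by Lemma~\ref{gehring} for the constants $A_1$ and $c^r$. Fix an integer $k\ge20\Lambda^2$, and take $u^1,\dots,u^k$ from Lemma~\ref{geom}. Multiply them by a common factor so that all nonzero entries are at least $1$, and let $M$ be an integer bounding all the entries. None of these objects depends on $B$. By homogeneity, for every $t>0$,
\begin{equation}\label{allscales}
\Big\|x\Big(t\sum_i\xi_iu^i\Big)\Big\|\le4AK^2\Big\|x\Big(t\sum_iu^i\Big)\Big\|\quad\Longrightarrow\quad\frac1k\sum_i\xi_i^r\le(L')^r.
\end{equation}

For a wandering $B\in\cA$, put
$$
e_t=\min_{0\le j<M}a_{t+j}\qquad\text{and}\qquad v_t=\min\{(e_t/a_0)^r,\Lambda\}.
$$
We claim that
\begin{equation}\label{trunc}
\sum_{t=1}^Nv_t\le A_1N\qquad(N\ge1).
\end{equation}
Fix $N$, and choose $m_1,\dots,m_k$ independently and uniformly in $J$. For each $n$, Chebyshev's inequality shows that
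\begin{equation}\label{sample}
\frac1{\#J}\sum_{m\in J}v_{n+m}\le1+\frac1k\sum_{i=1}^kv_{n+m_i}
\end{equation}
fails with probability at most $\Lambda^2/k\le1/20$. So we can fix the $m_i$ in such a way that \eqref{sample} fails for at most $N/10$ of the integers $n\in[1,2N]$. For $l$ in the support of $u^i$, let
$$
G_l=\bigcup_{0\le j<\lceil u^i_l\rceil}f^{-(m_i+j)}(B).
$$
By Step~2, $\mu(G_l)\le A\lceil u^i_l\rceil a_{m_i}\le2AKa_0u^i_l$. Since $B$ is wandering, $\mu(f^{-n}(G_l))\ge u^i_l\,e_{n+m_i}$. Hence the admissible function $\varphi=\max_l2^l\chi_{G_l}$ satisfies
$$
\|\varphi\|\le2AK\Big\|x\Big(a_0\sum_iu^i\Big)\Big\|
\quad\text{and}\quad
\Big\|x\Big(\sum_ie_{n+m_i}u^i\Big)\Big\|\le2\|T_f^n\varphi\|.
$$
Combine \eqref{good1}, \eqref{allscales} with $t=a_0$, and \eqref{sample}. We get $\sum_{m\in J}v_{n+m}\le((L')^r+1)N$ for all but at most $N/5$ of the integers $n\in[1,2N]$. As $v_1\le c^r$, Lemma~\ref{count} yields \eqref{trunc}.

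Next we check that $w_t=e_t^r$ satisfies the hypotheses of Lemma~\ref{gehring}. Clearly $w_{t+1}\le c^rw_t$. Let $w_m>0$, and choose $m'\in[m,m+M)$ with $a_{m'}=e_m$. For $m<t\le m'$ we have $w_t\le w_m$. The indices $t>m'$ are handled by \eqref{trunc}, applied to the wandering set $f^{-m'}(B)$. Together these give $\sum_{n=1}^N\min\{w_{m+n},\Lambda w_m\}\le A_1Nw_m$, as required.

By that lemma and H\"older's inequality, $\sum_{t=1}^Ne_t^r\le C'Ne_0^r\le C'Na_0^r$, with $C'$ independent of $B$. Finally, $a_{t+M}\le c^Me_t$ for all $t$, and $a_n\le c^Ma_0$ for $n\le M$. Hence $Q_r(B)\le c^M(1+C')^{1/r}$, and the proof is complete.

\subsection*{Proof of Corollary \ref{corB}}

If $\Phi(2u)\le s\Phi(u)$ for all $u$, then $\|D_sx\|\ge2\|x\|$ in $L^\Phi$. The modular $\int\Phi(|x|)=\int_0^\infty d_x\,d\Phi$ is linear in $d_x$, so \eqref{concave} holds with $\rho=C=1$. Thus (a) is case (i).

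The space $L^{p,q}$ is homogeneous. For $q<\infty$, the quantity $\|x\|^q$ is equivalent to $\int_0^\infty\lambda^{q-1}d_x(\lambda)^{q/p}\,d\lambda$. Hence \eqref{concave} holds for $\rho=\max\{1,q/p\}$. Conversely, let $q\le\infty$ and $\rho\ge1$. Let $x$ take the value $2^i$ on a set of measure $2^{-ip}$ for $1\le i\le N$, and let $x_i$ be $2^i$ times the characteristic function of a set of measure $N^{1/\rho}2^{-ip}$. Then
$$
\frac1N\sum_id_{x_i}(\lambda)^\rho=\sum_{i\le N,\ 2^i>\lambda}2^{-ip\rho}\le d_x(\lambda)^\rho,
$$
while $\|x_i\|\asymp N^{1/(p\rho)}$ and $\|x\|\asymp N^{1/q}$. So \eqref{concave} forces $\rho\ge q/p$. Thus $r_0(L^{p,q})=r(L^{p,q})=\max\{1,q/p\}$, and cases (ii) and (iii) apply.

\subsection*{Proof of Remark \ref{remW}}

If $B_\lambda=\{|\varphi|>\lambda\}$, then
$$
\lambda^p\|T^n\chi_{B_\lambda}\|^p\le\|T^n\varphi\|^p=\int_0^\infty pt^{p-1}\|T^n\chi_{B_t}\|^p\,dt.
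$$
So a bound for $Q_1$ on $\cA$ bounds the means of $\|T^n\varphi\|^p$ for every $\varphi\in Y_0$, which proves necessity. For sufficiency, put $a_n=\|T^n\chi_B\|^p$ and replace $K$ by $K^p$ in the definition of $J$. The function $\varphi=(\sum_{m\in J}|T^m\chi_B|^p)^{1/p}$ satisfies $\|T^n\varphi\|^p=\sum_{m\in J}a_{n+m}$, and hence lies in $Y_0$. Lemmas~\ref{baire} and~\ref{count} now apply as in Step~2.

\subsection*{Proof of Theorem \ref{thmC}}

If there is a finite invariant measure equivalent to $\mu$, then $\cN=\emptyset$. By Theorem~\ref{thmA}(a), $T_f$ is not Li-Yorke chaotic, and so it has neither of the two stronger properties.

Assume that there is no such measure. Let $U$ be the positive contraction of $L^1(\mu)$ defined by $\int_BUg\,d\mu=\int_{f^{-1}(B)}g\,d\mu$, and let $g_N=\frac1N\sum_{n=1}^NU^n1$. Krengel's stochastic ergodic theorem \cite[Section~3.4]{Kr} states that the Ces\`aro means of any orbit of such an operator converge in measure to an invariant function. So $g_N\to g$ in measure, the finite measure $\nu=g\mu$ is invariant, and $Z=\{g=0\}$ has positive $\mu$-measure.

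Put $S=X\setminus Z$. By injectivity, $\nu(f^n(S))=\nu(S)=\nu(X)$, so $\mu(S\setminus f^n(S))=0$. Taking preimages gives $f^{-n}(S)\subset S$ up to a null set. Hence $\mu(f^{-n}(Z))\ge\mu(Z)$ and $\int_Zg_N\,d\mu\ge\mu(Z)$. The sets $G_N=Z\cap\{g_N>1/2\}$ therefore satisfy $\mu(G_N)\to0$ and $\int_{G_N}g_N\,d\mu\ge\mu(Z)/2$.

Consider the complete metric space of measurable subsets of $Z$ modulo null sets, with distance $\mu(B\triangle B')$. For each $j$, the sets
$$
\Big\{B:\int_Bg_N\,d\mu<\frac1j\text{ for some }N\ge j\Big\},\quad
\Big\{B:\int_Bg_N\,d\mu>\frac{\mu(Z)}3\text{ for some }N\ge j\Big\}
$$
are open. They are also dense: for large $N$, remove from $B$ the set $\{g_N>\eta\}$ with $\eta$ small, or add $G_N$ to it. By Baire's theorem there is a set $B$ for which the means of $\mu(f^{-n}(B))$ have lower limit $0$ and positive upper limit. This bounded sequence thus tends to $0$ along a set of upper density $1$, and stays away from $0$ on a set of positive upper density. The same is true of the bounded sequence $\|T_f^n\chi_B\|=\omega(\mu(f^{-n}(B)))$. So $\chi_B$ witnesses all three kinds of chaos.

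\subsection*{Proof of Theorem \ref{thmD}}

Write $|A|$ for Lebesgue measure. If $\cN\ne\emptyset$, then $\cN$ contains an integer translate of some $A\subset[0,1)$, and hence all of them. Moreover $Q_\infty(A+j)\ge2^j$ for $j\ge1$. So \eqref{C} holds if and only if
\begin{equation}\label{exA}
\text{there is }A\subset[0,1)\text{ with }|A|>0\text{ and }\liminf_n\int_Av(x-n)\,dx=0.
\end{equation}
This condition is the projection of a Borel condition on the pair $(v,A)$, so it is analytic. The set of trees on $\N$ with an infinite branch is complete analytic \cite[Section~27]{Ke}, and we reduce it continuously to \eqref{exA}.

Enumerate the nonempty finite sequences of positive integers as $\tau_1,\tau_2,\dots$. Choose independent sets $C_\tau\subset[0,1)$ with $|C_\tau|=1-2^{-\ell-1}$, where $\ell$ is the length of $\tau$. Let $\cT$ be a tree. If $\tau_j\in\cT$, let $A_j$ be the intersection of the sets $C_\tau$ over all nonempty initial segments $\tau$ of $\tau_j$; otherwise let $A_j=\emptyset$. Put $n_j=j(j-1)$. For $x\in[0,1)$ and $n_j\le n\le n_{j+1}$, define
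$$
v(x-n)=\begin{cases}2^{-\min\{n-n_j,\,n_{j+1}-n\}}&\text{if }x\in A_j,\\ 1&\text{otherwise.}\end{cases}
$$
This gives a continuous map $\cT\mapsto v\in W$. The minimum of $\int_Av(x-n)\,dx$ over $n_j\le n\le n_{j+1}$ is $|A\setminus A_j|+2^{-j}|A\cap A_j|$. So \eqref{exA} says that $\liminf_j|A\setminus A_j|=0$ for some $A$ with $|A|>0$. By passing to a subsequence with $\sum|A\setminus A_j|<|A|$, we see that this happens exactly when infinitely many of the $A_j$ have an intersection of positive measure.

An infinite branch of $\cT$ gives such an intersection, of measure at least $1/2$. Conversely, given such a family, the initial segments of the corresponding $\tau_j$ form an infinite subtree of $\cT$. This subtree is finitely branching, because infinitely many independent sets of the same measure less than $1$ have null intersection. By K\"onig's lemma, $\cT$ has an infinite branch.

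%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Counterexamples}\label{counter}

\subsection*{The conditions on the space in Theorem \ref{thmA}}

The following systems complete the proof of Theorem~\ref{thmA}. They consist of chains that expand measure at such different speeds that only one chain matters at any given time.

\begin{example}\label{exSharp}
Let $L_j=j!$, and let $X$ be the union of the sets $X_j=\{j\}\times\{0,\dots,L_j\}$, $j\ge2$. Define
$$
f(j,k)=(j,\min\{k+1,L_j\})\qquad\text{and}\qquad\mu(\{(j,k)\})=t_j\,2^{j(L_j-k)/L_j},
$$
where the numbers $t_j>0$ will be chosen later. Then \eqref{system} holds with $c=3$. The set $B=\{(j,L_j-1)\}$ has empty preimages from time $L_j$ on, and $Q_\infty(B)\ge2^{j-1}$. So \eqref{C} holds.

Let $\varphi\in P$. It must vanish at the fixed points $(j,L_j)$. Given $n\ge1$, choose $i\ge2$ with $L_{i-1}\le n<L_i$. Then $T_f^n\varphi$ vanishes on $X_j$ for $j<i$. For $j>i$, taking $n$ preimages multiplies the measure of a nonfixed point of $X_j$ by at most $2^{n/L_{j-1}}\le2$. By \eqref{dil},
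\begin{equation}\label{onechain}
\|T_f^n\varphi\|\le2\|\varphi\|+\|T_f^n(\varphi\chi_{X_i})\|.
\end{equation}

Suppose that (E1) fails. Choose $t_j$ with $\omega(2^j(L_j+1)t_j)<2\omega(t_j)$. Then
$$
\|T_f^n(\varphi\chi_{X_i})\|\le\omega(\mu(X_i))\max_{X_i}|\varphi|\le2\omega(t_i)\max_{X_i}|\varphi|\le2\|\varphi\|.
$$
Hence every $\varphi\in P$ has a bounded orbit, and $T_f$ is not Li-Yorke chaotic on $E(\mu)$.

Suppose that (E2) fails, say $\sup_s\kappa(s)<C$. Take the product of the system with the identity map of $[0,1]$, equipped with Lebesgue measure. The new system is nonatomic, and \eqref{C} and \eqref{onechain} persist. Choose $t_j$ so small that $\|D_{2^j}x\|\le C\|x\|$ whenever $x$ vanishes outside $(0,\mu(X_j))$. The distribution function of $T_f^n(\varphi\chi_{X_i})$ is at most $2^i$ times that of $\varphi\chi_{X_i}$. So the last term of \eqref{onechain} is at most $C\|\varphi\|$, and again $T_f$ is not Li-Yorke chaotic.
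\end{example}

\subsection*{The exponent in Theorem \ref{thmB}}

Different exponents give different conditions, so no single criterion for distributional chaos can serve all Lorentz spaces.

\begin{example}\label{exExp}
Let $X=[1,\infty)$, $f(x)=x+1$ and $d\mu=x^{-\gamma}dx$, where $\gamma>0$. Bounded sets of positive measure belong to $\cN_d\cap\cN_m$. We have $\mu(f^{-n}(B))=\int_Bh_n\,d\mu$, where $h_n(x)=(x/(x-n))^\gamma$ for $x\ge n+1$ and $h_n(x)=0$ otherwise.

Suppose that $\gamma r<1$. If $x\ge2N$, then $h_n(x)\le2^\gamma$ for $n\le N$. If $x<2N$, then
$$
\sum_{n=1}^Nh_n(x)^r\le x^{\gamma r}\sum_{1\le j\le x}j^{-\gamma r}\le\frac{2N}{1-\gamma r}.
$$
By Minkowski's inequality, $Q_r$ is bounded. If $\gamma r\ge1$, take $B=[N+1,N+2]$. Then $Q_r(B)$ is at least a constant times $\big(\frac1N\sum_{j=1}^N(N/j)^{\gamma r}\big)^{1/r}$, which tends to infinity.

Consequently, for $1<p<\infty$ and $1\le q\le\infty$, the operator $T_f$ is Li-Yorke chaotic on $L^{p,q}(\mu)$ for every $\gamma>0$. It is distributionally chaotic, or mean Li-Yorke chaotic, if and only if $\gamma\ge\min\{1,p/q\}$.
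\end{example}

\subsection*{The hypotheses (i)--(iv) in Theorem \ref{thmB}}

The space $L^{p,\infty}$ is homogeneous, and both its exponents are infinite. The last example therefore shows that neither the finiteness of $r(E)$ in (ii) nor the absence of atoms in (iii) can be dropped.

\begin{example}\label{exAtoms}
Let $X=\N$, $f(k)=k+1$ and $\mu(\{k\})=1/\log(k+1)$. Singletons belong to $\cN_d$, and $Q_\infty(\{k\})\to\infty$. We show that $T_f$ is not distributionally chaotic on any space $E(\mu)$.

Fix $\varphi\in E(\mu)$ and $N\ge2$. For $B\subset\N$ and $n\le N$, put $B'=B\cap[1,2N]$ and $e_n(B')=\mu(f^{-n}(B')\cap[1,\sqrt N])$. If $k>\sqrt N$, then $\mu(\{k\})\le2\mu(\{k+n\})$. Hence
$$
\mu(f^{-n}(B))\le2\mu(B)+e_n(B').
$$
Moreover,
$$
\sum_{n=1}^Ne_n(B')\le2\sqrt N\,\#B'\le2\sqrt N\log(2N+1)\,\mu(B').
$$
So $e_n(B')\le\mu(B')$ for all but $O(\sqrt N\log N)$ values of $n\le N$.

As $B$ runs through the sets $\{|\varphi|>\lambda\}$, the nonempty traces $B'$ are nested, and their measures lie between $1/\log(2N+1)$ and $4N$. Select the largest trace in each dyadic range of measures. This gives $O(\log N)$ sets, and every nonempty trace is contained in a selected one of at most twice its measure. It follows that $d_{T_f^n\varphi}\le4d_\varphi$, and hence $\|T_f^n\varphi\|\le4\|\varphi\|$, for all but $O(\sqrt N\log^2N)$ values of $n\le N$. Thus no orbit tends to infinity along a set of upper density~$1$.
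\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
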